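# Point values of regular Colombeau functions from the mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto proved that evaluation at a compactly supported generalized point, restricted to regular Colombeau functions, is integration against a compactly supported generalized function. We prove this using only the binomial formula and the mean value inequality. The kernel is an explicit finite sum of dilates of an ordinary bump function. The same kernel gives the two-variable and tempered versions of the theorem. We also give a short direct proof of Garetto's embeddings of Colombeau algebras into their duals.

## 1. The theorem and its known proofs

Nets are indexed by $\varepsilon\in(0,1]$, and all $O$-estimates refer to $\varepsilon\to0$. A net of numbers is *moderate* if it is $O(\varepsilon^{-N})$ for some $N$, and *negligible* if it is $O(\varepsilon^q)$ for every $q$. The ring $\widetilde{\mathbb C}$ consists of the moderate nets modulo the negligible ones.

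Let $\Omega\subseteq\mathbb R^n$ be open. The algebra $\mathcal G(\Omega)$ consists of the nets $(u_\varepsilon)$ in $C^\infty(\Omega)$ for which $\sup_L|\partial^\alpha u_\varepsilon|$ is moderate for every compact $L\subset\Omega$ and every $\alpha$, modulo those for which all these quantities are negligible.

An element belongs to $\mathcal G_c(\Omega)$ if it has a representative supported, for small $\varepsilon$, in one compact subset of $\Omega$. Integrals are computed on such representatives. An element is *regular*, written $u\in\mathcal G^\infty(\Omega)$, if
$$
\forall L\Subset\Omega\ \ \exists N\ \ \forall\alpha:\qquad \sup_L|\partial^\alpha u_\varepsilon|=O(\varepsilon^{-N}).
$$

A generalized point $\tilde x\in\widetilde\Omega$ is a net $(x_\varepsilon)$ in $\Omega$ with $|x_\varepsilon|$ moderate, modulo negligible differences. It belongs to $\widetilde\Omega_c$ if $x_\varepsilon$ stays in a compact subset of $\Omega$ for small $\varepsilon$. The point value $u(\tilde x)$ is the class of $(u_\varepsilon(x_\varepsilon))$.

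The main theorem is the following.

**Theorem 1** (Garetto [1, Theorem 2.1]). *For every $\tilde x\in\widetilde\Omega_c$ there is $v\in\mathcal G_c(\Omega)$ such that*
$$
u(\tilde x)=\int_\Omega v(y)u(y)\,dy\qquad\text{for all }u\in\mathcal G^\infty(\Omega).
$$

### Previous proofs

The simplest earlier proof I know is the original one, which is also the approach described in the survey [3]. It has three ingredients.

1. There is a Schwartz function with integral $1$ whose moments of every positive order vanish. This is taken as known in [1]. The usual construction uses Fourier inversion.
2. Such a function cannot have compact support, so it is multiplied by a cut-off.
3. One expands $u_\varepsilon$ by Taylor's formula, cancels the polynomial terms against the moments, and integrates the remainder against the tails.

Delcroix [4, §3.2] uses the same ingredients, with a logarithmically shrinking cut-off, to obtain a convolution unit on a larger class of generalized functions. Oberguggenberger and Vernaeve [5] and Steinbauer and Vickers [6] construct compactly supported nets of mollifiers whose moments vanish asymptotically. These remove step 2, but need their own existence proof in place of step 1. In [5] that proof uses a saturation principle.

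### What is new

The theorems below are Garetto's. The contribution is their proofs.

* The proof of Theorem 1 in Section 2 uses none of the three ingredients. There is no special mollifier to construct, no cut-off, and no Taylor expansion. The error is exactly an average of finite differences.
* One estimate for one kernel gives all the representation formulas of [1, §2], without tail estimates or the theorem that generalized functions are determined by their point values (Section 3).
* The embeddings of the algebras into their duals [1, Theorems 3.1 and 3.8] reduce to one short lemma (Section 4). In the tempered case, the proof in [1] uses the auxiliary algebras $\mathcal G_{p,q}$, two characterizations of negligible nets, Sobolev's embedding theorem and the point value theorem. None of these is needed here.

Averaging differences of a fixed order $k$ is a classical device of approximation theory, familiar from Steklov means and the Jackson–Stechkin inequality [7, Chapters 6–7]. Letting the order of a mollifier grow as $\varepsilon\to0$ is the idea of [5, 6]. The observation here is that a $k$-th difference costs only a factor $2^k$. One can therefore simply take $k\approx\log_2(1/\varepsilon)$, and lose one power of $\varepsilon$.

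## 2. Proof of Theorem 1

Write $B(x,r)$ for the closed ball. Fix any smooth $\rho\ge0$ supported in $B(0,1)$ with $\int\rho=1$, and put $\rho_t(y)=t^{-n}\rho(y/t)$. Define
$$
k=\lfloor\log_2(1/\varepsilon)\rfloor,\qquad
\theta_\varepsilon=\sum_{j=1}^k(-1)^{j-1}\binom kj\rho_{j\varepsilon}.
$$
Then $k\to\infty$, $k\varepsilon\to0$, and $k\le 2^k\le1/\varepsilon$. In particular,
$$
\operatorname{supp}\theta_\varepsilon\subseteq B(0,k\varepsilon),\qquad
\|\partial^\alpha\theta_\varepsilon\|_\infty\le\varepsilon^{-n-1-|\alpha|}\|\partial^\alpha\rho\|_\infty. \tag{1}
$$

**The estimate.** Let $f$ be smooth near $B(x,k\varepsilon)$. For $|z|\le1$ put $g_z(t)=f(x+t\varepsilon z)$, and write $\Delta g(t)=g(t)-g(t+1)$. Substituting $y=x+j\varepsilon z$ in the $j$-th term gives
$$
f(x)-\int\theta_\varepsilon(y-x)f(y)\,dy
=\int\rho(z)\sum_{j=0}^k(-1)^j\binom kj g_z(j)\,dz
=\int\rho(z)\,\Delta^kg_z(0)\,dz.
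$$
The operator $\Delta$ commutes with differentiation and satisfies
$$
|\Delta g(t)|\le\sup_{[t,t+1]}|g'|,\qquad |\Delta g(t)|\le2\sup_{[t,t+1]}|g|.
$$
For $q\le k$, use the first bound $q$ times and the second $k-q$ times. This gives $|\Delta^kg(0)|\le2^{k-q}\sup_{[0,k]}|g^{(q)}|$. Since $2^k\le1/\varepsilon$ and $g_z^{(q)}(t)=\varepsilon^q((z\cdot\nabla)^qf)(x+t\varepsilon z)$, we obtain
$$
\Big|f(x)-\int\theta_\varepsilon(y-x)f(y)\,dy\Big|
\le n^q\varepsilon^{q-1}\max_{|\alpha|=q}\ \sup_{B(x,k\varepsilon)}|\partial^\alpha f|
\qquad(q\le k). \tag{2}
$$

**The conclusion.** For small $\varepsilon$, the balls $B(x_\varepsilon,k\varepsilon)$ lie in one compact set $L\subset\Omega$. By (1), the net $v_\varepsilon=\theta_\varepsilon(\cdot-x_\varepsilon)|_\Omega$ defines an element $v\in\mathcal G_c(\Omega)$.

Let $u\in\mathcal G^\infty(\Omega)$ have exponent $N$ on $L$. Each fixed $q$ satisfies $q\le k$ for small $\varepsilon$, so (2) gives
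$$
u_\varepsilon(x_\varepsilon)-\int_\Omega v_\varepsilon u_\varepsilon=O(\varepsilon^{q-1-N}).
$$
Since $N$ does not depend on $q$, the left side is negligible. ∎

**Remark 1.** The proof allows the exponent $N=N_q$ to depend on the order $q$ of the derivative, provided $q-N_q\to\infty$. It therefore also covers Delcroix's class [4], in which $\limsup N_q/q<1$.

**Remark 2.** If Fourier inversion is granted, as it is in step 1 above, then moments and Taylor's formula can be bypassed in another way. Take $\psi\in C_c^\infty(\Omega)$ with $\psi(x_\varepsilon)=1$ for small $\varepsilon$, and set
$$
v_\varepsilon(y)=\psi(y)\int_{|\xi|\le1/\varepsilon}e^{2\pi i(x_\varepsilon-y)\cdot\xi}\,d\xi .
$$
Then $\|\partial^\alpha v_\varepsilon\|_\infty=O(\varepsilon^{-n-|\alpha|})$. For regular $u$, integration by parts gives the standard bound $|\widehat{\psi u_\varepsilon}(\xi)|\le C_q\varepsilon^{-N}|\xi|^{-n-q}$ for small $\varepsilon$ (cf. [3, §2.1]). Hence, for every $q\ge1$,
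$$
u_\varepsilon(x_\varepsilon)-\int v_\varepsilon u_\varepsilon
=\int_{|\xi|>1/\varepsilon}e^{2\pi ix_\varepsilon\cdot\xi}\,\widehat{\psi u_\varepsilon}(\xi)\,d\xi
=O(\varepsilon^{q-N}).
$$

## 3. The other representation formulas

Put $\langle x\rangle=1+|x|$, and let $p_s(f)=\sup_{\mathbb R^n}\langle x\rangle^s|f(x)|$ for $s\in\mathbb Z$. Note that $\langle y\rangle\le2\langle x\rangle$ whenever $|x-y|\le1$. We recall three algebras on $\mathbb R^n$.

* $\mathcal G_{\mathscr S}$ consists of the nets of Schwartz functions with $p_s(\partial^\alpha u_\varepsilon)$ moderate for all $\alpha$ and $s$. These nets are called *$\mathscr S$-moderate*. Such a net represents $0$ if all these quantities are negligible.
* $\mathcal G_\tau$ consists of the nets in $\mathcal O_M$ such that, for each $\alpha$, $p_s(\partial^\alpha u_\varepsilon)$ is moderate for some $s$. Such a net represents $0$ if, for each $\alpha$, this quantity is negligible for some $s$. Here $\mathcal O_M$ is the space of smooth functions whose derivatives all have polynomial growth.
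* $\mathcal G_\tau^{\infty,\infty}\subseteq\mathcal G_\tau$ consists of the elements that have a representative with $p_{-N}(\partial^\alpha u_\varepsilon)=O(\varepsilon^{-N})$ for one $N$ and all $\alpha$.

Also put $\mathcal G_c^\infty(\Omega)=\mathcal G_c(\Omega)\cap\mathcal G^\infty(\Omega)$.

Let $V_\varepsilon(x,y)=\theta_\varepsilon(y-x)$. By (1), for all $m\ge0$,
$$
\langle y\rangle^m|\partial_x^\alpha\partial_y^\beta V_\varepsilon(x,y)|
\le C_{m,\alpha,\beta}\,\langle x\rangle^m\varepsilon^{-n-1-|\alpha|-|\beta|}. \tag{3}
$$
Thus $(V_\varepsilon)$ defines a kernel $V$ in $\mathcal G(\Omega\times\Omega)$ and in $\mathcal G_\tau(\mathbb R^{2n})$. The bound (3) implies the growth condition on the kernel required in [1, Proposition 2.6]. It also shows that $V_\varepsilon(x_\varepsilon,\cdot)$ is $\mathscr S$-moderate whenever $|x_\varepsilon|$ is moderate.

**Corollary 2** ([1, Remark 2.2(iii), Theorem 2.3, Propositions 2.4 and 2.6]). *The identity $u=\int V(\cdot,y)u(y)\,dy$ holds:*

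(a) *in $\mathcal G(\Omega')$, for $u\in\mathcal G^\infty(\Omega)$ and open $\Omega'$ with $\overline{\Omega'}\Subset\Omega$;*

(b) *in $\mathcal G_\tau$, for $u\in\mathcal G_\tau^{\infty,\infty}$;*

(c) *in $\mathcal G(\Omega)$, for $u\in\mathcal G_c^\infty(\Omega)$.*

*In case (a), the supports of $V(x,\cdot)$, $x\in\Omega'$, lie in one compact subset of $\Omega$. Moreover, $u(\tilde x)=\int vu$ with $v=[V_\varepsilon(x_\varepsilon,\cdot)]$ for every $\tilde x\in\widetilde{\mathbb R^n}$ in case (b), where $v\in\mathcal G_{\mathscr S}$, and for every $\tilde x\in\widetilde\Omega$ in case (c), where $v\in\mathcal G(\Omega)$.*

*Proof.* Put $r_\varepsilon(x)=u_\varepsilon(x)-\int\theta_\varepsilon(y)u_\varepsilon(x+y)\,dy$. Differentiating under the integral, we can estimate $\partial^\alpha r_\varepsilon$ by (2) with $f=\partial^\alpha u_\varepsilon$.

In case (a), the balls $B(x,k\varepsilon)$ with $x\in\Omega'$ lie in one compact subset of $\Omega$ for small $\varepsilon$. This gives the support assertion. It also gives $\sup_{\Omega'}|\partial^\alpha r_\varepsilon|=O(\varepsilon^{q-1-N})$ for all $\alpha$ and $q$, with $N$ fixed.

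In case (b), since $k\varepsilon\le1$, we get $p_{-N}(\partial^\alpha r_\varepsilon)=O(\varepsilon^{q-1-N})$ for all $\alpha$ and $q$. Hence $(r_\varepsilon)$ represents $0$ in $\mathcal G_\tau$, and $r_\varepsilon(x_\varepsilon)$ is negligible whenever $|x_\varepsilon|$ is moderate.

In case (c), take a representative supported in one compact subset of $\Omega$, extend it by zero, and use the estimate from (b). ∎

## 4. The embeddings into the duals

Write $X'=\mathcal L(X,\widetilde{\mathbb C})$ for the module of continuous $\widetilde{\mathbb C}$-linear functionals on $X$, with the topology of uniform convergence on bounded sets. The topologies on the algebras are those of [2], and are recalled below.

**Theorem 3** ([1, Theorems 3.1(i)–(ii) and 3.8]). *The map $u\mapsto(w\mapsto\int uw)$ gives continuous $\widetilde{\mathbb C}$-linear injections*
$$
\mathcal G(\Omega)\to\mathcal G_c(\Omega)',\qquad
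\mathcal G_c(\Omega)\to\mathcal G(\Omega)',\qquad
\mathcal G_\tau\to\mathcal G_{\mathscr S}'.
$$
*The natural map $\mathcal G_{\mathscr S}\to\mathcal G_\tau$ is also a continuous injection.*

The substance is injectivity, which in the local case goes back to [8, Proposition 2.11]. We treat all four maps together by testing against a bump placed at a maximum point. Choosing a worst point for each $\varepsilon$ is the idea behind the point value theorem [9]. The bumps we use also appear in [1, Proposition 3.12], where they approximate the delta functional.

Say that a net $(f_\varepsilon)$ *annihilates* $\mathcal G_{\mathscr S}$ if $\int f_\varepsilon w_\varepsilon$ is negligible for every $\mathscr S$-moderate net $(w_\varepsilon)$.

**Lemma 4.** *Let $(f_\varepsilon)$ be a net in $\mathcal O_M$ that annihilates $\mathcal G_{\mathscr S}$, and let $s\in\mathbb Z$. If $p_{s+1}(|f_\varepsilon|+|\nabla f_\varepsilon|)=O(\varepsilon^{-N})$ for some $N$, then $p_s(f_\varepsilon)$ is negligible.*

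*Proof.* Fix $q\ge1$. Outside $B(0,\varepsilon^{-q})$ we have
$$
\langle x\rangle^s|f_\varepsilon(x)|\le\varepsilon^qp_{s+1}(f_\varepsilon)=O(\varepsilon^{q-N}).
$$
Let $x_\varepsilon$ maximize $\langle x\rangle^s|f_\varepsilon(x)|$ on $B(0,\varepsilon^{-q})$. The net
$$
w_\varepsilon=\langle x_\varepsilon\rangle^s\rho_{\varepsilon^q}(\cdot-x_\varepsilon)
$$
is $\mathscr S$-moderate, because $|x_\varepsilon|\le\varepsilon^{-q}$. By the mean value inequality,
$$
\langle x_\varepsilon\rangle^s|f_\varepsilon(x_\varepsilon)|
\le\Big|\int f_\varepsilon w_\varepsilon\Big|+2^{|s|}\varepsilon^qp_s(|\nabla f_\varepsilon|)
=O(\varepsilon^{q-N}).
$$
Thus $p_s(f_\varepsilon)=O(\varepsilon^{q-N})$ for every $q$. ∎

*Proof of Theorem 3.*

**Injectivity.** Suppose that a representative $(u_\varepsilon)$ of an element of $\mathcal G_\tau$ annihilates $\mathcal G_{\mathscr S}$. By integration by parts, so does each $(\partial^\alpha u_\varepsilon)$. For each $\alpha$, Lemma 4 applies to this derivative with some $s$. Hence $(u_\varepsilon)$ represents $0$ in $\mathcal G_\tau$.

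If $(u_\varepsilon)$ is in addition $\mathscr S$-moderate, the lemma applies with every $s$, so the net represents $0$ in $\mathcal G_{\mathscr S}$. Thus the composite $\mathcal G_{\mathscr S}\to\mathcal G_\tau\to\mathcal G_{\mathscr S}'$ is injective, and so is its first factor.

Finally, suppose $u\in\mathcal G(\Omega)$ satisfies $\int uw=0$ for all $w\in\mathcal G_c(\Omega)$. For each $\chi\in C_c^\infty(\Omega)$, the net $(\chi u_\varepsilon)$ is $\mathscr S$-moderate and annihilates $\mathcal G_{\mathscr S}$. It therefore represents $0$ in $\mathcal G_{\mathscr S}$. Since $\chi$ is arbitrary, $u=0$. This proves injectivity of both local maps.

**Continuity.** This part is routine and is as in [1]. For a moderate net $a$, put $|a|_e=\inf\{e^{-b}:a_\varepsilon=O(\varepsilon^b)\}$. A seminorm $p$ induces the ultra-pseudo-seminorm $u\mapsto|(p(u_\varepsilon))|_e$. The topologies are as follows.

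* The usual seminorms of $C^\infty(\Omega)$ and $\mathscr S$ induce the topologies of $\mathcal G(\Omega)$ and $\mathcal G_{\mathscr S}$.
* $\mathcal G_c(\Omega)$ is the strict inductive limit of the submodules $\mathcal G_K\subset\mathcal G(\Omega)$ of elements supported in a compact set $K$. Each bounded set lies in some $\mathcal G_K$ and is bounded there [2, Theorem 1.26].
* Let $X_N^m$ consist of the nets in $\mathcal O_M$ with $\max_{|\alpha|\le m}p_{-N}(\partial^\alpha u_\varepsilon)$ moderate, modulo the nets representing $0$ in $\mathcal G_{\mathscr S}$. Give it the topology induced by this seminorm. Then $\mathcal G_\tau$ has the locally convex quotient topology from $\bigcap_m\bigcup_NX_N^m$, a projective limit of inductive limits [2, Example 3.9].

If one of the two factors is supported in the compact set $L\subset\Omega$, then
$$
\Big|\int_\Omega u_\varepsilon w_\varepsilon\Big|\le|L|\,\sup_L|u_\varepsilon|\,\sup_L|w_\varepsilon|.
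$$
On $\mathbb R^n$ we have
$$
\Big|\int u_\varepsilon w_\varepsilon\Big|\le C_n\,p_{-N}(u_\varepsilon)\,p_{N+n+1}(w_\varepsilon).
$$
Apply $|\cdot|_e$, which is monotone and submultiplicative. This shows that the pairings are well defined and continuous in $w$. Taking the supremum over $w$ in a bounded set shows that the maps into the duals are continuous on $\mathcal G(\Omega)$, on each $\mathcal G_K$, and on each $X_N^m$. Continuity on $\mathcal G_c(\Omega)$ and $\mathcal G_\tau$ follows from the definitions of their topologies.

Each map $\mathcal G_{\mathscr S}\to X_0^m$ is continuous, because the seminorm defining $X_0^m$ is continuous on $\mathscr S$. Hence $\mathcal G_{\mathscr S}\to\mathcal G_\tau$ is continuous. ∎

The remaining parts (iii)–(iv) of [1, Theorem 3.1] say that the restriction maps $\mathcal G(\Omega)'\to\mathcal G_c(\Omega)'$ and $\mathcal G^\infty(\Omega)'\to\mathcal G_c^\infty(\Omega)'$ are continuous injections. As noted there, this holds because the underlying inclusions are continuous and, by multiplication with cut-offs, have dense range.

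## References

Statement numbers for [1] refer to its arXiv version.

1. C. Garetto, *Topological structures in Colombeau algebras: investigation of the duals of $\mathcal G_c(\Omega)$, $\mathcal G(\Omega)$ and $\mathcal G_{\mathscr S}(\mathbb R^n)$*, Monatsh. Math. 146 (2005). arXiv:math/0408278.
2. C. Garetto, *Topological structures in Colombeau algebras: topological $\widetilde{\mathbb C}$-modules and duality theory*, Acta Appl. Math. 88 (2005). arXiv:math/0407015.
3. C. Garetto and G. Hörmann, *On duality theory and pseudodifferential techniques for Colombeau algebras: generalized delta functionals, kernels and wave front sets*. arXiv:math/0507222.
4. A. Delcroix, *Generalized integral operators and Schwartz kernel theorem*. arXiv:math/0403312.
5. M. Oberguggenberger and H. Vernaeve, *Internal sets and internal functions in Colombeau theory*. arXiv:0707.0994.
6. R. Steinbauer and J. A. Vickers, *On the Geroch–Traschen class of metrics*. arXiv:0811.1376.
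7. R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.
8. C. Garetto, T. Gramchev and M. Oberguggenberger, *Pseudodifferential operators with generalized symbols and regularity theory*, Electron. J. Differential Equations 2005, No. 116.
9. M. Oberguggenberger and M. Kunzinger, *Characterization of Colombeau generalized functions by their pointvalues*, Math. Nachr. 203 (1999), 147–157.
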